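\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hyperbolic convexity and the Ahlfors--Weill extension]
{Hyperbolic convexity and the Ahlfors--Weill extension on the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wei and Matsuzaki proved that a univalent analytic function on the half-plane, whose
Schwarzian norm vanishes at the boundary and which satisfies one of two conditions at
infinity, is extended quasiconformally to a strip by the Ahlfors--Weill formula.
We give a short direct proof of this theorem, which uses neither Loewner chains nor a
univalence criterion. The formula has no poles, matches the boundary values, and is
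injective, all because a critical point of a strictly convex function is a strict minimum.
The proof only requires the Schwarzian norm to stay uniformly below Nehari's bound near
the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Whether a conformal mapping can be continued quasiconformally is decided near the boundary.
On the disk, compactness turns information at individual boundary points into an extension
to a larger disk. On the half-plane, an extension to a strip of fixed width calls for
estimates that are uniform along a whole line. In this paper, we obtain such estimates from
the convexity of an explicit function along hyperbolic geodesics.

Let $\mathbb H := \{z \in \mathbb C : \re z > 0\}$, and let $z^* := -\bar z$ be the
reflection in its boundary. For a locally univalent analytic function $h$, we write
$Ph := h''/h'$ and $Sh := (Ph)' - (Ph)^2/2$ for the pre-Schwarzian and Schwarzian
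derivatives. A quasiconformal mapping is called $k$-quasiconformal if its complex dilatation
is at most $k$ in modulus.

Nehari \cite{Ne} showed in 1949 that the bound $2(\re z)^2|Sh(z)| \leq 1$ on $\mathbb H$
forces $h$ to be univalent. In 1962, Ahlfors and Weill \cite{AW} gave an explicit
$k$-quasiconformal extension to the Riemann sphere $\overline{\mathbb C}$ when $1$ is replaced
by $k<1$. For conformal mappings of the disk onto Jordan domains, Becker \cite{Be80, Be87}
localized their result by radial Loewner chains: if the bound $k<1$ holds near the unit
circle, then the formula works near the unit circle. The counterpart for the half-plane is
the main theorem of Wei and Matsuzaki \cite[Theorem 1.2]{WM}.

\begin{theorem}[Wei--Matsuzaki]\label{WMthm}
Let $h:\mathbb H \to \mathbb C$ be a conformal mapping onto a Jordan domain in
$\overline{\mathbb C}$ such that $h(z) \to \infty$ as $z \to \infty$. Assume that one of the
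following holds for some $M>0$:
\begin{enumerate}
\item[$\mathbf{(A)}$] $h$ and $h^{-1}$ are uniformly continuous on the parts of their domains
lying in $\{|z|>M\}$;
\item[$\mathbf{(B)}$] the restriction of $h$ to $\mathbb H \cap \{|z|>M\}$ extends to a
quasiconformal mapping of $\{|z|>M\}$.
\end{enumerate}
Assume also that, uniformly in $\im z$,
\begin{equation}\label{vanish}
2(\re z)^2|Sh(z)| \to 0 \qquad (\re z \to 0^+).
\end{equation}
Then there is $\tau>0$ for which
\begin{equation}\label{extension}
\hat h(z) :=
\begin{cases}
h(z), & \re z \geq 0,\\[1mm]
h(z^*) + \dfrac{(2\re z)\,h'(z^*)}{1-(\re z)Ph(z^*)}, & -\tau<\re z<0,
\end{cases}
\end{equation}
is a quasiconformal homeomorphism of $\{\re z>-\tau\}$ onto a domain in $\mathbb C$, with
complex dilatation
\begin{equation}\label{mu}
\mu(z) = -\frac12 (2\re z)^2 Sh(z^*) \qquad (-\tau<\re z<0).
\end{equation}
\end{theorem}

Conditions $\mathbf{(A)}$ and $\mathbf{(B)}$ are written here in the form in which they are
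used in \cite[Claims 4 and 6]{WM}. For the need of some condition at infinity, see
\cite[Corollary 3.3]{WM}.

The proof in \cite{WM} first passes from \eqref{vanish} to the corresponding condition on
$Ph$, using Becker's results on the disk. It then embeds $h$ in a solution $(h_t)$ of the
chordal Loewner equation and proves that $h_t$ is univalent for small $t$. This step involves
H\"older estimates for the evolution family and a univalence criterion on squares. Finally, a
finite-time version of a theorem of Gumenyuk and Hotta \cite{GH} yields the extension.

We dispense with all these steps and check directly that \eqref{extension} is a homeomorphism.
The argument does not use the vanishing in \eqref{vanish}, so it gives the following stronger
statement, whose Schwarzian hypothesis is the analogue of Becker's.

\begin{theorem}\label{main}
Theorem \ref{WMthm} remains true if \eqref{vanish} is replaced by the assumption that
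\begin{equation}\label{bound}
2(\re z)^2|Sh(z)| \leq k \qquad (0<\re z<2r)
\end{equation}
for some $k<1$ and $r>0$. Moreover, $\tau$ can be chosen so that $\hat h$ is
$k$-quasiconformal.
\end{theorem}

The proof rests on one fact. If $a \in \mathbb H$ is close to the boundary and
$\omega = \hat h(a^*)$, then the function
\[
z \mapsto \frac{|h(z)-\omega|^2}{(\re z)|h'(z)|}
\]
has a strict minimum at $a$ among the points of $\mathbb H$ within distance $r$ of $a$. This
is Lemma \ref{minimum}, and it separates the images of nearby points. Comparing the values at
$a$ and $a+r$, we find in Lemma \ref{displacement} that $\omega$ is finite and close to
$h(a)$. This gives continuity at the boundary and separates the images of distant points.
Conditions $\mathbf{(A)}$ and $\mathbf{(B)}$ enter only through one inequality, derived in
Section \ref{prelim}.

The convexity behind Lemma \ref{minimum} is classical. Gehring and Pommerenke \cite{GP} used
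it for functions satisfying Nehari's bound on the whole disk. For the same class, Chuaqui and
Osgood \cite{CO} deduced the injectivity of the Ahlfors--Weill extension from the uniqueness
of critical points of the Poincar\'e metric; see also Chuaqui, Duren and Osgood
\cite[Sections 2 and 3]{CDO}. Lemma \ref{minimum} is a local form of their argument. A related
approach through surfaces in hyperbolic space is due to Epstein \cite{Ep}, and Tee \cite{Tee}
has recently localized it to reprove Becker's theorem for bounded asymptotically conformal
curves. The division into nearby and distant pairs of points, and the use of quasisymmetry
under $\mathbf{(B)}$, are taken from \cite{WM}. What we add is that the minimum property also
supplies the uniform estimate needed on a non-compact boundary, under $\mathbf{(A)}$ and
$\mathbf{(B)}$ at once. We do not treat the further results of \cite{WM} on the chain $(h_t)$
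itself, its pre-Schwarzian variant, and the VMO-Teichm\"uller space.

\section{Preliminaries on the conditions at infinity}\label{prelim}

In this section, we list the textbook results that we use, and we reduce $\mathbf{(A)}$ and
$\mathbf{(B)}$ to a common inequality. Items (ii) and (iii) are needed only for $\mathbf{(B)}$.

\begin{enumerate}
\item[(i)] A conformal mapping between Jordan domains in $\overline{\mathbb C}$ extends to a
homeomorphism of their closures (Carath\'eodory; see \cite[Theorem 2.6]{Pom}).
\item[(ii)] A quasiconformal mapping of $\{M<|z|<\infty\}$ agrees on $\{|z| \geq M+1\}$ with a
quasiconformal homeomorphism of $\overline{\mathbb C}$ (see
\cite[Theorems I.8.1 and II.8.1]{LV}).
\item[(iii)] A quasiconformal homeomorphism $F$ of $\mathbb C$ is quasisymmetric: there is an
increasing homeomorphism $\theta$ of $[0,\infty)$ such that
\[
\frac{|F(z')-F(z)|}{|F(w)-F(z)|} \leq \theta\left(\frac{|z'-z|}{|w-z|}\right)
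\]
whenever $w \neq z$ (see \cite[Theorem 3.5.3]{AIM}).
\item[(iv)] A homeomorphism between plane domains that is $k$-quasiconformal off a straight
line is $k$-quasiconformal (see \cite[Theorem I.8.3]{LV}).
\end{enumerate}

From now on, $h$, $k$ and $r$ are as in Theorem \ref{main}. By (i) and $h(\infty)=\infty$, we
may regard $h$ as a homeomorphism of $\mathbb H \cup i\mathbb R$ onto a closed subset of
$\mathbb C$.

\begin{lemma}\label{separation}
There is a non-decreasing function $\eta:[0,\infty) \to [0,\infty)$ with $\eta(t) \to 0$ as
$t \to 0$ such that
\begin{equation}\label{sep}
|h(z')-h(z)| \leq \eta(|z'-z|)\,|h(w)-h(z)|
\end{equation}
for all $z,z',w \in \mathbb H$ with $|w-z| \geq r$.
\end{lemma}

\begin{proof}
Under $\mathbf{(A)}$, let $F$ be the identity. Under $\mathbf{(B)}$, use (ii) to choose a
quasiconformal homeomorphism $F$ of $\overline{\mathbb C}$ with $F(z)=h(z)$ for all large
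$z \in \mathbb H$; it fixes $\infty$ because $h$ does. Set $g := F^{-1} \circ h$.

In both cases, $g$ and $g^{-1}$ are continuous maps between closed subsets of $\mathbb C$, and
they are uniformly continuous outside a bounded set (under $\mathbf{(B)}$, they are the
identity there). Hence they are uniformly continuous. For $g^{-1}$, this gives $c>0$ such that
$|g(w)-g(z)| \geq c$ whenever $|w-z| \geq r$. For $g$, it shows that
\[
m(t) := \sup\{|g(z')-g(z)| : z,z' \in \mathbb H,\ |z'-z| \leq t\}
\]
tends to $0$ with $t$. By subdividing segments, we see that $m(t)$ is finite for every $t$.
Since $h = F \circ g$, (iii) gives \eqref{sep} with $\eta(t) := \theta(m(t)/c)$.
\end{proof}

\section{Hyperbolic convexity near the boundary}\label{convexity}

In this section, we prove the minimum property. For $z \in \mathbb H$, set
\[
R(z) := h(z) - \frac{(2\re z)\,h'(z)}{1+(\re z)Ph(z)} \in \overline{\mathbb C},
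\]
so that the second line of \eqref{extension} reads $\hat h(z)=R(z^*)$. The numerator never
vanishes, so $R(z)$ is well defined and $R(z) \neq h(z)$. We also define smooth non-negative
functions on $\mathbb H$ by
\[
U_\omega(z) := \frac{|h(z)-\omega|^2}{(\re z)|h'(z)|} \quad (\omega \in \mathbb C), \qquad
U_\infty(z) := \frac{1}{(\re z)|h'(z)|}.
\]

\begin{lemma}\label{minimum}
Let $0<\re a<r$ and $\omega = R(a)$. Then $U_\omega(a)<U_\omega(b)$ for every
$b \in \mathbb H$ with $0<|b-a| \leq r$.
\end{lemma}

\begin{proof}
The point $a$ is a critical point of $U_\omega$. Indeed, by the definition of $R(a)$,
\[
\frac{\partial \log U_\omega}{\partial z}(a)
= \frac{h'(a)}{h(a)-\omega} - \frac{1+(\re a)Ph(a)}{2\re a} = 0,
\]
where the first fraction is omitted if $\omega=\infty$. It therefore suffices to show that
$U_\omega$ is strictly convex, with respect to hyperbolic arc length, on the geodesic segment
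from $a$ to $b$.

Both points lie in the half-disk $\{z \in \mathbb H : |z-i\im a|<2r\}$. This set is bounded by
a geodesic, so it contains the segment. By \eqref{bound}, we thus have
$2(\re z)^2|Sh(z)| \leq k$ on the segment.

Every M\"obius automorphism $\gamma$ of $\mathbb H$ satisfies
$\re\gamma(z) = (\re z)|\gamma'(z)|$ and $S(h\circ\gamma) = (Sh\circ\gamma)(\gamma')^2$.
Hence, when $h$ is replaced by $h\circ\gamma$, the functions $U_\omega$ and
$2(\re z)^2|Sh(z)|$ are replaced by their compositions with $\gamma$. So we may assume that
the segment lies on the positive real axis, which we parametrize by $z=e^s$.

Put $f(s) := h(e^s)$. On the segment,
\[
\re Sf(s) = e^{2s}\re Sh(e^s) - \frac12 \leq -\frac{1-k}{2}.
\]
We have $U_\omega(e^s) = |v(s)|^2$, where $v := (f-\omega)/\sqrt{f'}$, or $v := 1/\sqrt{f'}$ if
$\omega=\infty$. In either case, $v''=-\frac12 (Sf)\,v$, and $v$ and $v'$ have no common zero.
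Therefore
\[
\frac{d^2}{ds^2}|v|^2 = 2|v'|^2 - (\re Sf)|v|^2 \geq 2|v'|^2 + \frac{1-k}{2}|v|^2 > 0.
\qedhere
\]
\end{proof}

\section{Quasiconformal extension by the minimum property
(Proof of Theorem \ref{main})}\label{mainproof}

We first combine the two lemmas to bound the distance from $R(a)$ to $h(a)$.

\begin{lemma}\label{displacement}
For every $\delta>0$, there is $\tau \in (0,r]$ with the following property. If
$0<\re a<\tau$, then $R(a) \neq \infty$ and
\begin{equation}\label{disp}
|R(a)-h(a)| \leq \delta\,|h(w)-h(a)|
\end{equation}
for all $w \in \mathbb H$ with $|w-a| \geq r$.
\end{lemma}

\begin{proof}
Choose $\tau \in (0,r]$ so small that $\varepsilon := \sqrt{\eta(\tau)\eta(r)}$ satisfies
$\varepsilon \leq 1/2$ and $2\varepsilon\,\eta(r) \leq \delta$. Let $0<\re a<\tau$, and put
$b := a+r$ and $\omega := R(a)$.

By \eqref{sep} and Cauchy's estimate on the disk $|z-a|<\re a$,
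\[
(\re a)|h'(a)| \leq \eta(\tau)\,|h(b)-h(a)|.
\]
The analytic function $(h(z)-h(b))/(z-b)$ has no zeros in $\mathbb H$. By the minimum modulus
principle, some point $\zeta$ of the circle $|\zeta-b|=r$ satisfies
$|h(\zeta)-h(b)| \leq r|h'(b)|$. Hence \eqref{sep} gives
\[
|h(a)-h(b)| \leq \eta(r)\,|h(\zeta)-h(b)| \leq \eta(r)\,(\re b)|h'(b)|.
\]
Together, these estimates yield
\begin{equation}\label{decay}
(\re a)|h'(a)| \leq \varepsilon^2\,(\re b)|h'(b)|.
\end{equation}

In particular $U_\infty(a)>U_\infty(b)$, so Lemma \ref{minimum} rules out $\omega=\infty$. The
same lemma gives $U_\omega(a)<U_\omega(b)$, which by \eqref{decay} implies
\[
|h(a)-\omega| \leq \varepsilon\,|h(b)-\omega|
\leq \varepsilon\,|h(b)-h(a)| + \tfrac12|h(a)-\omega|.
\]
Using \eqref{sep} once more, we obtain, for $|w-a| \geq r$,
\[
|h(a)-\omega| \leq 2\varepsilon\,|h(b)-h(a)| \leq 2\varepsilon\,\eta(r)\,|h(w)-h(a)|
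\leq \delta\,|h(w)-h(a)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau$ from Lemma \ref{displacement} for $\delta=1/3$. Let $\Sigma := \{0<\re z<\tau\}$,
and let $\Sigma^*$ be its reflection in $i\mathbb R$. Then $\hat h$ is finite and smooth on
$\Sigma^*$.

\smallskip
\noindent\emph{Continuity.}
As $a \in \Sigma$ tends to a point of $i\mathbb R$, the quantity $|h(a+r)-h(a)|$ stays bounded.
Lemma \ref{displacement}, with $w=a+r$ and $\delta$ arbitrarily small, shows that
$R(a)-h(a) \to 0$. Thus $\hat h$ is continuous on $\{\re z>-\tau\}$.

\smallskip
\noindent\emph{Dilatation.}
Differentiating \eqref{extension} on $\Sigma^*$, we find
\[
\partial \hat h(z) = \frac{h'(z^*)}{\bigl(1-(\re z)Ph(z^*)\bigr)^2} \neq 0, \qquad
\bar\partial \hat h(z) = -\frac12 (2\re z)^2 Sh(z^*)\,\partial \hat h(z).
\]
This proves \eqref{mu}, and $|\mu| \leq k$ by \eqref{bound}. In particular, $\hat h$ has
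positive Jacobian on $\Sigma^*$, so the set $\hat h(\Sigma^*)=R(\Sigma)$ is open.

\smallskip
\noindent\emph{Injectivity.}
Let $a \in \Sigma$ and $\omega := R(a)$; recall that $\omega \neq h(a)$. For
$b \in \mathbb H \setminus \{a\}$, we claim that $h(b) \neq \omega$, and also that
$R(b) \neq \omega$ if $b \in \Sigma$.
\begin{itemize}
\item Suppose $|b-a| \leq r$. By Lemma \ref{minimum}, $U_\omega(b)>U_\omega(a) \geq 0$, so
$h(b) \neq \omega$. If $b \in \Sigma$ and $R(b)=\omega$, the same lemma with $a$ and $b$
exchanged would give the opposite inequality $U_\omega(b)<U_\omega(a)$.
\item Suppose $|b-a|>r$, and put $d := |h(b)-h(a)|>0$. By \eqref{disp},
$|\omega-h(a)| \leq d/3$, so $|\omega-h(b)| \geq 2d/3$ and $h(b) \neq \omega$. If
$b \in \Sigma$, then \eqref{disp} also gives $|R(b)-h(b)| \leq d/3$, so $R(b) \neq \omega$.
\end{itemize}
Thus $R$ is injective on $\Sigma$, and $R(\Sigma)$ does not meet $h(\mathbb H)$. Being open,
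$R(\Sigma)$ does not meet the closure $h(\mathbb H \cup i\mathbb R)$ either. Since $h$ is
injective on $\mathbb H \cup i\mathbb R$, it follows that $\hat h$ is injective.

\smallskip
By invariance of domain, $\hat h$ is a homeomorphism of $\{\re z>-\tau\}$ onto a domain in
$\mathbb C$. It is $k$-quasiconformal off $i\mathbb R$, and hence $k$-quasiconformal by (iv).
\end{proof}

Since \eqref{vanish} implies \eqref{bound} for any $k \in (0,1)$ and a suitable $r>0$,
Theorem \ref{WMthm} follows.

\begin{remark}
The proof does not pass through the condition $(\re z)|Ph(z)| \to 0$, and this condition can
fail under the hypotheses of Theorem \ref{main}. For example, $h(z)=z^\alpha$ with
$0<\alpha<\sqrt2$ and $\alpha \neq 1$ satisfies $\mathbf{(B)}$ and \eqref{bound} with
$k=|1-\alpha^2|$, while $xPh(x)=\alpha-1$ for all $x>0$. We also note that the passage from
\eqref{vanish} to this condition, stated for all univalent analytic functions on $\mathbb H$
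in \cite[Theorem 3.5]{WM}, needs an additional hypothesis: $f(z)=1/z$ has $Sf=0$ and
$xPf(x)=-2$. This function does not fix $\infty$, so it does not conflict with
Theorem \ref{WMthm}.
\end{remark}

\end{document}
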